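\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{natbib}
\setcitestyle{authoryear,round,aysep={}}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GLS}{\hat\tau_{\mathrm{GLS}}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\wto}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
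\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{model}{Model}

\title{Efficient regression adjustments for the global treatment effect\\ in experiments with interference and dependent errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The global average treatment effect in a network experiment can be estimated by regressing outcomes on features of the treatment vector. The central limit theorem of \citet{chin2019} for this approach assumes independent, homoscedastic errors and a $\sqrt n$ rate of convergence. This paper removes these restrictions. We construct an adjustment estimator and a variance estimate whose $t$-statistic is asymptotically standard normal, uniformly over all error distributions that are independent of the assignment and satisfy a second moment bound. The errors may be arbitrarily dependent or fixed, and no Lindeberg, mixing or nondegeneracy condition is placed on them. The features may be nonlinear. The estimator and its confidence interval are asymptotically minimax among all procedures, including the constant. In place of network sparsity we assume a sensitivity condition on the features, and we show that this condition cannot be dropped. For the linear-in-means model with a common slope, it holds on every sequence of networks on which uniformly consistent estimation is possible. We also determine the minimax rate on every network when effects are additive but heterogeneous.
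\end{abstract}

\section{Introduction}

An experimenter who must decide whether to roll out a treatment needs the \emph{global average treatment effect} (GATE), which compares the mean outcome when everyone is treated with the mean outcome when no one is. If units interfere with one another, a Bernoulli experiment reveals neither state. \citet{chin2019} proposed to regress the outcomes on \emph{interference features}, such as the fraction of treated neighbors, and to extrapolate the fit to the two global assignments. The main result of that paper, its Theorem 2, is a $\sqrt n$ central limit theorem for the ordinary least squares (OLS) version of this estimator. It assumes that the errors are independent and homoscedastic and that the sample moments of the features have a nondegenerate limit.

The method has since been extended to automatically selected features \citep{han2023} and, with independent errors, to observational data \citep{spohn2023}. A parallel literature lets the randomization carry the inference. Its central limit theorems rest on limited growth of neighborhoods \citep{leung2022,gao2025}, on random or convergent graphs \citep{li2022,park2026}, or on linear exposures together with boundedness and negligibility conditions \citep{adao2019,lu2024}. Lower bounds are known for the linear-in-means model with independent Gaussian errors \citep{hayes2024}, and minimax theory for neighborhood interference is developed by \citet{kandiros2026} and \citet{karwa2026}.

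The closest work concerns recentered instrumental variables \citep{borusyak2023,borusyak2025}. \citet{borusyak2026} find the instrument, and the design, that minimize a worst-case approximate variance over a Schatten ball of error second moments. They observe that the optimal instrument amounts to generalized least squares (GLS) under a least favorable covariance, and they extend the calculation to several exposures and to nonlinear ones. They prove asymptotic normality for sparse exposure networks. Our first stage is a version of their weighting, and for Schatten balls our efficiency bound is the counterpart of their variance formula.

\paragraph{The difficulty with dependent errors}
Independent errors are hard to defend in a social network, where friends resemble one another. Without independence, two things go wrong. First, OLS can be inconsistent on networks where accurate estimation is possible; Section~\ref{sec:lim} describes an example. Second, it need not be asymptotically normal, even if the errors are uncorrelated and homoscedastic. Suppose there is no interference, the treatment probability is $1/2$, and one unit chosen at random has error $\pm\sigma\sqrt n$ while the others have none. Then $\sqrt n$ times the error of the difference in means converges to a two-point distribution. Nonlinear features bring a further obstacle, because the conditional variance of the regression score can itself depend on the assignment.

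\paragraph{Towards inference from the design alone}
The usual response is to exclude these cases by assumptions on the unobserved errors. We instead estimate the non-Gaussian part of the score from the residuals and subtract it. The contributions are (a) an estimator whose $t$-statistic is asymptotically standard normal uniformly over any compact convex class of error second moments, at whatever rate the network allows, and (b) a proof that its risk and its interval length match a lower bound over all procedures. For the fraction of treated neighbors the resulting theory covers the whole range in which the GATE can be estimated, which on suitable graphs includes any degree $o(n)$. We also show that the theorem of \citet{chin2019} needs an additional hypothesis when the features are arbitrary.

Section~\ref{sec:setup} describes the model and an example. Section~\ref{sec:linear} contains the main result, Theorem~\ref{thm:clt}. Section~\ref{sec:het} treats heterogeneous effects and Section~\ref{sec:discussion} lists what remains open. Proofs are collected in the appendix.

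\section{Setup and a linear-in-means example}
\label{sec:setup}

There are $n$ units with treatments $W=(W_1,\dots,W_n)$.

\begin{assumption}
\label{asm:design}
The $W_j$ are independent $\operatorname{Bernoulli}(\pi)$ variables, with $\pi\in(0,1)$ fixed.
\end{assumption}

Put $\nu=\pi(1-\pi)$ and $\xi_j=(W_j-\pi)/\sqrt\nu$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_*$ for the sum of the singular values, and $\circ$ for the entrywise product. A standard normal variable is denoted by $N$, its distribution function by $\Phi$, and its upper $\alpha/2$ quantile by $z_{\alpha/2}$.

\begin{model}[Linear model]
\label{model:linear}
The potential outcomes are $Y(w)=Z(w)\theta+\varepsilon$ for $w\in\{0,1\}^n$, where $Z(w)$ is a known $n\times q$ matrix and $\theta\in\R^q$ is unknown. With $Z=Z(W)$, the matrix $\E[Z^\top Z]$ is nonsingular.
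\end{model}

We observe $W$ and $Y=Y(W)$. The GATE is
\[
\tau=c^\top\theta,\qquad c=\frac1n\,(Z(\one)-Z(\zero))^\top\one ,
\]
and we assume $c\ne0$. In asymptotic statements $q$ and $\pi$ are fixed, while $Z$, $\theta$ and the errors may change with $n$.

The leading case is the \emph{separate slopes} model of \citet{chin2019}. Each unit has features $X_i=x_i(W_{-i})\in\R^p$ that do not depend on its own treatment, and row $i$ of $Z$ is $(1,X_i^\top,W_i,W_iX_i^\top)$. We write $X^{(k)}\in\R^n$ for the $k$-th feature. Chin's conditions on the features are
\begin{equation}
\label{eqn:moments}
\bar X\pto\mu_X,\qquad \frac1n\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)^\top\pto\Sigma_X\succ0,\qquad \max_i\E\|X_i\|^4=O(1).
\end{equation}
For independent errors of variance $\sigma^2$, the limiting variance given there for OLS is
\begin{equation}
\label{eqn:V}
V=\sigma^2\left(\frac1\nu+\frac{(\omega_0-\mu_X)^\top\Sigma_X^{-1}(\omega_0-\mu_X)}{1-\pi}+\frac{(\omega_1-\mu_X)^\top\Sigma_X^{-1}(\omega_1-\mu_X)}{\pi}\right),
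\end{equation}
where $\omega_0$ and $\omega_1$ are the values of $\bar X$ at $w=\zero$ and $w=\one$.

Call a regressor \emph{static} if it does not depend on $w$. Following \citet{borusyak2023}, we control for the expected regressors, so that the effect is identified from the randomization.

\begin{assumption}
\label{asm:center}
For every $\theta$ there is a $\theta'$ such that $Z(w)\theta'=\E[Z]\theta$ for all $w$.
\end{assumption}

This is automatic for treated fractions. For the number of treated neighbors it asks that degree be included as a static covariate. It can always be arranged by adding at most $q$ static columns.

\subsection{The fraction of treated neighbors}
\label{sec:lim}

Let $G$ be a simple graph with adjacency matrix $A$ and degrees $d_i\ge1$. Put $P_{ij}=A_{ij}/d_i$ and use the single feature $X=PW$. After reparametrization the mean vector is
\begin{equation}
\label{eqn:lim}
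Z\theta=\mu\one+\gamma\xi+\eta P\xi+\zeta\,\xi\circ P\xi .
\end{equation}
Omitting the last term gives the \emph{common slope} model, which is the exogenous linear-in-means model.

Suppose $G$ is a disjoint union of many Paley graphs of degree $d$. These are $d$-regular graphs on $2d+1$ vertices whose nontrivial eigenvalues have order $\sqrt d$. If $d\to\infty$, the sample variance of $X$ vanishes and \eqref{eqn:moments} fails. Informally, the OLS error in $\eta$ is $\xi^\top P^\top\varepsilon/\|P\|_F^2$ to first order. Its variance is $\sigma^2d/n$ for independent errors, but $\sigma^2d^2/n$ if the errors equal $\pm\sigma$ and are constant on each component. The second expression diverges once $d\gg\sqrt n$. Corollary~\ref{cor:lim} will show that on this graph the order $\sigma^2d/n$ is attainable for all errors, with a normal limit, whenever $d=o(n)$.

\section{The general linear model with dependent errors}
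\label{sec:linear}

\subsection{Error assumptions}

Let $\cS$ be a known compact convex set of positive semidefinite $n\times n$ matrices, whose subset $\cS_+$ of positive definite matrices is nonempty.

\begin{assumption}
\label{asm:errors}
The vector $\varepsilon$ is independent of $W$, and $\E[\varepsilon\varepsilon^\top]\preceq\Sigma$ for some $\Sigma\in\cS$.
\end{assumption}

Let $\cP$ consist of all $\theta\in\R^q$ paired with all such error distributions. Three choices of $\cS$ are of particular interest:
\[
\cS_0=\{\sigma^2I\},\qquad \cS_1=\{\Sigma\succeq0:\Sigma_{ii}=\sigma^2\text{ for all }i\},\qquad \cS_2=\{\Sigma\succeq0:\tr\Sigma\le n\sigma^2\}.
\]
The first allows uncorrelated errors, and the second allows homoscedastic errors with any dependence. The third also contains every fixed vector with $\|\varepsilon\|^2\le n\sigma^2$, so it covers finite population inference.

Independence from $W$ follows from randomization when the errors do not respond to treatment. It is stronger than the condition $\E[\varepsilon\mid W]=0$. That weaker condition is too weak once the errors may be dependent, because the error $\pm Z\theta$ with a random sign satisfies it and imitates an effect.

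For $\Omega\in\cS_+$ let $\cI(\Omega)=\E[Z^\top\Omega^{-1}Z]$. Define the least information in direction $\theta$, and the efficiency bound, by
\begin{equation}
\label{eqn:R}
\iota(\theta)=\inf_{\Omega\in\cS_+}\theta^\top\cI(\Omega)\theta,\qquad
R=\sup_{\Omega\in\cS_+}c^\top\cI(\Omega)^{-1}c=\sup_{\theta\ne0}\frac{(c^\top\theta)^2}{\iota(\theta)} .
\end{equation}
The bound $R$ is finite because $\cS$ is bounded. For $\cS_2$ we have
\begin{equation}
\label{eqn:energy}
\iota(\theta)=\frac{(\tr C_\theta^{1/2})^2}{n\sigma^2},\qquad C_\theta=\E[Z\theta\theta^\top Z^\top].
\end{equation}
Indeed, $(\tr C_\theta^{1/2})^2\le\tr(\Omega)\tr(\Omega^{-1}C_\theta)$ by Cauchy--Schwarz, and equality is approached by $\Omega\propto C_\theta^{1/2}+rI$ as $r\downarrow0$. This is the formula in the nuclear norm case of \citet[Theorem 1]{borusyak2026}.

\subsection{Feature sensitivity}

For $F:\{0,1\}^n\to\R^n$, let $D_jF$ be $\sqrt\nu$ times the change in $F(W)$ when $W_j$ is switched from $0$ to $1$. Let $DF$ be the matrix with columns $D_jF$. For example, $D(P\xi)=P$.

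\begin{assumption}
\label{asm:sens}
There are $\Xi\in\cS_+$ and numbers $\lambda=\lambda_n\in(0,1)$ with $\lambda\to0$ such that
\begin{equation}
\label{eqn:sens}
\E\big\|\Xi^{-1/2}D(Z\theta)\big\|^2\le\lambda\,\iota(\theta)\qquad\text{for all }\theta\in\R^q .
\end{equation}
\end{assumption}

In words, no single direction in the space of assignments carries a fixed share of the information. The condition does not involve the outcomes, so it can be checked before the experiment is run. For $\cS_0$, under \eqref{eqn:moments}, it suffices that $\E\|DX^{(k)}\|^2=o(n)$; see Corollary~\ref{cor:iid}. For features of bounded sensitivity it holds whenever the coefficients can be estimated at all.

\begin{proposition}
\label{prop:free}
Consider the separate slopes model under Assumption~\ref{asm:design}, with uniformly bounded features satisfying $\E\|DX^{(k)}\|^2=O(1)$. Suppose $\sigma^2I\in\cS$ for a fixed $\sigma>0$. If the coefficients of the non-static columns of $Z$ have an estimator that is consistent uniformly over $\cP$, then Assumption~\ref{asm:sens} holds.
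\end{proposition}

The assumption can be neither replaced by \eqref{eqn:moments} nor relaxed to $\lambda=O(1)$.

\begin{proposition}
\label{prop:counter}
Let $\pi=1/2$, let $\cS=\{I\}$, and let the errors be independent standard normal. For each of the following properties there is a separate slopes model that has the property, satisfies Assumption~\ref{asm:center} and $R=O(1/n)$, and admits no consistent estimator of $\tau$.
\begin{enumerate}[(a)]
\item Condition \eqref{eqn:moments} holds, and $Z$ has full rank with probability tending to one.
\item Inequality \eqref{eqn:sens} holds with $\lambda=O(1)$.
\end{enumerate}
\end{proposition}

Part (a) shows that Theorem 2 of \citet{chin2019} does not hold for arbitrary features as stated. Its proof passes from pooled moments to within-group moments, and independence of $X_i$ from $W_i$ alone does not justify that step. The features used in that paper do not have this defect.

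\subsection{Inference}

We begin with the lower bound, which applies to all procedures, including randomized ones.

\begin{theorem}
\label{thm:lower}
Suppose Model~\ref{model:linear} and Assumption~\ref{asm:design} hold.
\begin{enumerate}[(a)]
\item For every $n$, every estimator $\tilde\tau$ and every $t\in(0,\infty]$,
\[
\sup_{\cP}\E\min\{(\tilde\tau-\tau)^2,t\}\ge\E\min\{RN^2,t\}.
\]
In particular the minimax mean squared error is at least $R$. This part holds for any linear functional $c^\top\theta$.
\item Suppose also that Assumption~\ref{asm:sens} holds. If random intervals $J$ satisfy $\inf_\cP\P(\tau\in J)\ge1-\alpha-o(1)$, then their lengths satisfy $\sup_\cP\E|J|\ge(2z_{\alpha/2}-o(1))\sqrt R$.
\end{enumerate}
Both bounds hold already when the errors are restricted to $N(0,\Omega)$ with $\Omega\in\cS_+$.
\end{theorem}

\subsubsection{Point and variance estimation}

Given a working covariance $\Omega\in\cS_+$, write $\cI=\cI(\Omega)$ and define
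\begin{equation}
\label{eqn:U}
v=c^\top\cI^{-1}c,\qquad U=v^{-1/2}\Omega^{-1/2}Z\cI^{-1}c,\qquad u_j(w)=\E[D_jU\mid W_{<j}=w_{<j}],
\end{equation}
where $W_{<j}=(W_1,\dots,W_{j-1})$. We abbreviate $u_j(W)$ to $u_j$. Let $e=\Omega^{-1/2}\varepsilon$. To first order, the error of GLS divided by $\sqrt v$ is
\[
U^\top e=\sum_{j=1}^n b_j\xi_j,\qquad b_j=u_j^\top e .
\]
This is a martingale in the treatments, whatever the errors are. It can fail to be normal because some $b_j$ are large, or because $\sum_jb_j^2$ depends on the assignment.

Algorithm~\ref{alg:main} deals with the first problem by clipping the $b_j$. It deals with the second by computing a rounded estimate $L$ of the clipped sum of squares and conditioning on it. Given $L$, the variance is known from the start, but $\xi_j$ acquires a conditional mean $h_j$, which must be subtracted. Since $L$ takes few values, the $h_j$ are small in aggregate. Finally, $L$ is computed from a noisy copy of the residuals, which makes the rule defining it nearly independent of $W$.

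\begin{algorithm}[t]
\caption{Adjustment estimator and variance estimate}
\label{alg:main}
Set $\delta=\lambda^{1/27}$ and $\phi(x)=\max\{-\delta,\min\{x,\delta\}\}$.
\begin{enumerate}
\item Choose $\Omega\in(1-\delta)\cS+\delta\Xi$ to maximize $\log\big(c^\top\cI(\Omega)^{-1}c\big)-\delta\log\det\cI(\Omega)$, and form $v$ and $u_j$ by \eqref{eqn:U}.
\item Let $\hat\theta$ minimize $\|\Omega^{-1/2}(Y-Z\theta)\|$, taking the solution of least norm if there are several. Put $\GLS=c^\top\hat\theta$, $\hat e=\Omega^{-1/2}(Y-Z\hat\theta)$ and $\hat b_j=u_j^\top\hat e$.
\item Draw $g\sim N(0,I_n)$ and $g_0\sim N(0,1)$, independently of each other and of the experiment. Put $y=\hat e+\delta^{-2}g$ and
\[
Q_y(w)=\sum_{j=1}^n\Big\{\phi\big(u_j(w)^\top y\big)^2-\delta^{-4}\|u_j(w)\|^2\Big\}.
\]
Let $L_y(w)$ be the point of $\{0,\delta,2\delta,\dots\}\cap[0,\delta^{-1/2}]$ nearest to $Q_y(w)$, with ties rounded down, and put $L=L_y(W)$.
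\item Holding $W$ and $y$ fixed, let $W'$ be a fresh draw from the design and put
\[
h_j=\E\big[\xi_j'\;\big|\;W'_{<j}=W_{<j},\ L_y(W')=L\big].
\]
\item Return
\[
\hat\tau=\GLS+\sqrt v\,\Big\{\sum_{j=1}^n\phi(\hat b_j)(\xi_j-h_j)+\delta^{1/4}g_0\Big\},\qquad \hat V=v\,(L+\delta^{1/2}).
\]
\end{enumerate}
\end{algorithm}

For $\cS_0$, Step 2 is the OLS estimator of \citet{chin2019}. Every expectation in the algorithm is over the known design. The term in $g_0$ has negligible variance and only prevents a degenerate limit.

The individual devices have precedents. The determinant in Step 1 is used as in the equivalence theorem of \citet{kiefer1960}, and clipping goes back to \citet{huber1964}. Adding noise to make reused data behave like fresh data is familiar from adaptive data analysis \citep{dwork2015}. Bounding the drift caused by conditioning in terms of entropy is an idea from the enlargement of filtrations \citep[see][]{pikovsky1996}.

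\subsection{Asymptotic results}

The following is our main result.

\begin{theorem}
\label{thm:clt}
Suppose Model~\ref{model:linear} and Assumptions~\ref{asm:design}--\ref{asm:sens} hold, and let $\hat\tau$ and $\hat V$ be given by Algorithm~\ref{alg:main}. Then
\begin{equation}
\label{eqn:clt}
\sup_{\cP}\,\sup_{x\in\R}\left|\P\left(\frac{\hat\tau-\tau}{\hat V^{1/2}}\le x\right)-\Phi(x)\right|\to0 .
\end{equation}
Moreover, for every fixed $t<\infty$,
\begin{equation}
\label{eqn:eff}
\sup_\cP\E\hat V\le(1+o(1))R,\qquad \sup_\cP\E\min\left\{\frac{(\hat\tau-\tau)^2}{R},\,t\right\}\le1+o(1).
\end{equation}
\end{theorem}

Thus the interval $\hat\tau\pm z_{\alpha/2}\hat V^{1/2}$ has coverage tending to exactly $1-\alpha$, uniformly over $\cP$. By Jensen's inequality and Theorem~\ref{thm:lower}(b), its worst-case expected length is $(2z_{\alpha/2}+o(1))\sqrt R$, the smallest possible. By Theorem~\ref{thm:lower}(a), $\hat\tau$ is asymptotically minimax for truncated squared error, as $n\to\infty$ and then $t\to\infty$. The ratio $\hat V/R$ may remain random in the limit, as it must if the errors share a random scale.

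The proof uses only that $Z$ is a function of independent Bernoulli variables. The theorem therefore also covers cluster randomized designs, with $j$ indexing clusters.

For the example of Section~\ref{sec:lim}, both $R$ and Assumption~\ref{asm:sens} can be made explicit.

\begin{corollary}
\label{cor:lim}
Consider model \eqref{eqn:lim} on any sequence of graphs without isolated vertices, under Assumptions~\ref{asm:design} and~\ref{asm:errors} with $\cS=\cS_2$ and $\sigma$ fixed.
\begin{enumerate}[(a)]
\item $R\asymp n\sigma^2/\|P\|_*^2$, with constants depending only on $\pi$. If the slope is common or $\pi=1/2$, then
\[
R=\frac{n\sigma^2}{\pi(1-\pi)\min_{r\in\R}\|rI+(1-r)P\|_*^2}.
\]
\item With a common slope, a uniformly consistent estimator of $\tau$ exists if and only if $\|P\|_*/\sqrt n\to\infty$. Whenever this is so, Assumption~\ref{asm:sens} holds, and hence so do \eqref{eqn:clt} and \eqref{eqn:eff}.
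\item Part (b) also holds with separate slopes, provided that $\|P^\top\one\|=O(\sqrt n)$ or $\|P^\top\one\|=o(\sum_id_i^{-1/2})$.
\end{enumerate}
\end{corollary}

Every regular graph satisfies the proviso in (c). The union of Paley graphs has $\|P\|_*\asymp n/\sqrt d$, so $R\asymp\sigma^2d/n$. A union of cliques of the same degree has $\|P\|_*=2n/(d+1)$, so $R\asymp\sigma^2d^2/n$. The lower bound of \citet{hayes2024} for independent errors has order $\|P\|_F^{-2}=d/n$ on both graphs. With dependent errors, degrees alone no longer determine the rate.

\subsection{Relationship with the OLS adjustment}

When the errors happen to be independent, the corrections in Algorithm~\ref{alg:main} cost nothing asymptotically, and we recover the limit of \citet{chin2019}.

\begin{corollary}
\label{cor:iid}
Consider the separate slopes model under Assumptions~\ref{asm:design}--\ref{asm:errors}, with $\cS=\cS_0$, $\sigma$ fixed, and features satisfying \eqref{eqn:moments}.
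\begin{enumerate}[(a)]
\item $nR/V\to1$, where $V$ is given by \eqref{eqn:V}.
\item Assumption~\ref{asm:sens} holds if $\E\|DX^{(k)}\|^2=o(n)$ for each $k$. This is automatic for static features and for sums of treatments with nonnegative weights.
\item If Assumption~\ref{asm:sens} holds and the errors are independent with mean zero, variance $\sigma^2$ and bounded fourth moments, then $n\hat V/V\pto1$ and $\sqrt{n/V}\,(\hat\tau-\tau)\wto N(0,1)$.
\end{enumerate}
\end{corollary}

Part (b) covers the fractions and counts of treated one-step and two-step neighbors, which are the features in Chin's simulations and application.

\section{Heterogeneous effects}
\label{sec:het}

Model~\ref{model:linear} has a fixed number of coefficients. For additive effects, the nuclear norm continues to determine the minimax rate when that number is unrestricted.

\begin{model}[Additive effects]
\label{model:het}
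Let $\cL$ be a linear space of $n\times n$ matrices containing $I$. The potential outcomes are $Y(w)=\varepsilon+\Gamma(w-\pi\one)$, where $\varepsilon\in\R^n$ and $\Gamma\in\cL$ are fixed and unknown, and $\E\|Y\|^2\le n\sigma^2$.
\end{model}

Here $\tau=\one^\top\Gamma\one/n$. By the Hahn--Banach theorem and the duality of the nuclear and operator norms,
\begin{equation}
\label{eqn:theta}
\vartheta:=\max_{0\ne\Gamma\in\cL}\frac{\one^\top\Gamma\one}{\|\Gamma\|_*}=\min\big\{\|K\|:\tr(K^\top\Gamma)=\one^\top\Gamma\one\text{ for all }\Gamma\in\cL\big\}.
\end{equation}
The first expression plays the role of the modulus of continuity in \citet{donoho1994}.

\begin{theorem}
\label{thm:het}
Under Model~\ref{model:het} and Assumption~\ref{asm:design}, for every $n$ and $\cL$,
\[
\frac{\sigma^2\vartheta^2}{288\,\nu n}\le\inf_{\tilde\tau}\sup_{\varepsilon,\Gamma}\E(\tilde\tau-\tau)^2\le\frac{\sigma^2\vartheta^2}{\nu^2n}.
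\]
The upper bound is achieved by the unbiased estimator $\xi^\top K^\top Y/(n\sqrt\nu)$, where $K$ is a minimizer in \eqref{eqn:theta}.
\end{theorem}

If every unit and every directed edge of $G$ has its own coefficient, the constraint in \eqref{eqn:theta} says that $K_{ij}=1$ on the edges and the diagonal. Then $\vartheta$ is the operator norm analog of the theta number of the complement of $G$ \citep{lovasz1979}. The choice $K=A+I$ gives the estimator of \citet{hu2022} and \citet{cortez2023}, which \citet{li2022} and \citet{lu2024} improve by removing leading eigenvectors. Theorem~\ref{thm:het} determines, up to constants, how far any such improvement can go on each graph.

\section{Discussion}
\label{sec:discussion}

Regression adjustment under interference admits efficient, asymptotically exact inference with only a second moment bound on the errors. Several limitations remain. Theorem~\ref{thm:clt} assumes that the mean model is correct and that $\cS$ is known. Under heterogeneous effects we obtain the minimax rate but no limit distribution. Assumption~\ref{asm:sens} cannot be removed, but we have not shown it to be necessary for every feature map.

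Algorithm~\ref{alg:main} is randomized, and its tuning was chosen to keep the proof short. The approximation errors in the proof decay slowly, and we make no claim about performance at moderate sample sizes. A deterministic version with practical tuning would be useful, as would an extension to nonparametric response surfaces.

\appendix

\section{Proofs for Section~\ref{sec:linear}}

We use the following standard results.
\begin{itemize}
\item \emph{Efron--Stein inequality} \citep[Theorem 3.1]{boucheron2013}. If $f^{(j)}$ denotes $f(W)$ with $W_j$ replaced by an independent copy, then $\var f\le\sum_j\E(f-f^{(j)})_+^2$.
\item \emph{Gaussian Poincar\'e inequality} \citep[Section 3.7]{boucheron2013}. If $g$ is a standard normal vector and $f$ is Lipschitz, then $\var f(g)\le\E\|\nabla f(g)\|^2$.
\item \emph{Martingale central limit theorem} \citep[Corollary 3.1 and the remarks following it]{hall1980}. If the conditional variances of a martingale difference array sum to $1+o_p(1)$ and its conditional fourth moments sum to $o_p(1)$, then its row sums converge in distribution to $N(0,1)$.
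\end{itemize}

For $\Omega\in\cS_+$ we use the notation \eqref{eqn:U} and put $\tilde Z=\Omega^{-1/2}Z\cI^{-1/2}$ and $a=\cI^{-1/2}c/\sqrt v$. Then $\|a\|=1$, $U=\tilde Za$, $\E[\tilde Z^\top\tilde Z]=I$ and $v\le R$. Let $\bu$ be the matrix with columns $u_j$, and let $\cF_j=\sigma(W_1,\dots,W_j)$. The martingale decomposition of $U$ is
\begin{equation}
\label{eqn:doob}
U-\E U=\sum_j\xi_ju_j,\qquad\text{so that}\qquad \E\|\bu\|_F^2\le\E\|U\|^2=1 .
\end{equation}
Through Section~\ref{app:clt}, the constants $C$ and those implied by $O(\cdot)$ depend only on $\pi$ and $q$, and $\delta=\lambda^{1/27}$ is taken sufficiently small.

\subsection{Preliminary bounds}

\begin{lemma}
\label{lem:basic}
Suppose Assumptions~\ref{asm:design} and~\ref{asm:sens} hold, and let $\Omega\in(1-\delta)\cS+\delta\Xi$.
\begin{enumerate}[(a)]
\item $\E\|\tilde Z^\top\tilde Z-I\|\le C\delta^{13}$.
\item $\P(\|\bu\|>\delta^6)\le3\delta$.
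\item Under Assumption~\ref{asm:center}, $\E U=0$.
\item Under Assumption~\ref{asm:errors}, the matrix $\Omega$ of Algorithm~\ref{alg:main} satisfies
\[
\E(U^\top e)^2+\delta\,\E\|\tilde Z^\top e\|^2\le\frac{1+q\delta}{1-\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $x\in\R^q$ we have $\iota(\cI^{-1/2}x)\le1$, because $\Omega\in\cS_+$. Since $\Omega^{-1}\preceq\delta^{-1}\Xi^{-1}$, Assumption~\ref{asm:sens} gives
\begin{equation}
\label{eqn:white}
\E\|D(\tilde Zx)\|^2\le\lambda/\delta=\delta^{26}.
\end{equation}

(a) Let $f=\|\tilde Zx\|$ and choose a unit vector $z$ with $f=z^\top\tilde Zx$. Replacing $W_j$ changes $\tilde Zx$ by $0$ or $\pm\nu^{-1/2}D_j(\tilde Zx)$. Therefore $(f-f^{(j)})_+\le\nu^{-1/2}|z^\top D_j(\tilde Zx)|$, and Efron--Stein gives $\var f\le\delta^{26}/\nu$. As $\E f^2=1$,
\[
\E(f-1)^2=2(1-\E f)\le2\var f,\qquad\text{and hence}\qquad \E|f^2-1|\le C\delta^{13}.
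\]
Now $f^2-1=x^\top(\tilde Z^\top\tilde Z-I)x$. Polarization bounds each of the $q^2$ entries of this matrix, which proves the claim.

(b) Let $M_j=\E[\|DU\|^2\mid\cF_j]$. For $l\ge j$ we have $u_j^\top u_l=\E[u_j^\top D_lU\mid\cF_{l-1}]$. By Jensen's inequality,
\[
\E\Big[\sum_{l\ge j}(u_j^\top u_l)^2\;\Big|\;\cF_{j-1}\Big]\le\E\big[\|(DU)^\top u_j\|^2\mid\cF_{j-1}\big]\le\|u_j\|^2M_{j-1}.
\]
Let $B$ be the event that $M_j\le\delta^{25}$ for all $j$. By \eqref{eqn:white} and Doob's maximal inequality, $\P(B^c)\le\delta$. Since $\|\bu\|^4\le\|\bu^\top\bu\|_F^2$,
\[
\E\big[\|\bu\|^41_B\big]\le2\sum_j\E\Big[1\{M_{j-1}\le\delta^{25}\}\sum_{l\ge j}(u_j^\top u_l)^2\Big]\le2\delta^{25}\,\E\|\bu\|_F^2\le2\delta^{25}.
\]
Markov's inequality completes the proof.

(c) Let $\theta=\cI^{-1}c$ and $m=\E[Z]\theta$. Choose $\theta'$ with $Z(w)\theta'=m$ for all $w$. The definition of $c$ gives $c^\top\theta'=0$. Thus $0=\theta^\top\cI\theta'=m^\top\Omega^{-1}m$, and so $m=0$.

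(d) The objective in Step 1 is smooth on a compact convex set of positive definite matrices, so a maximizer exists. Take $\Sigma$ from Assumption~\ref{asm:errors}, and put $\Omega'=(1-\delta)\Sigma+\delta\Xi$ and $H=\Omega^{-1/2}\Omega'\Omega^{-1/2}$. The derivative $\dot\cI$ of $\cI$ in the direction $\Omega'-\Omega$ satisfies $\cI^{-1/2}\dot\cI\,\cI^{-1/2}=I-\E[\tilde Z^\top H\tilde Z]$. The derivative of the objective in this direction is nonpositive, which reads
\[
\E[U^\top HU]-1+\delta\big(\E\tr(\tilde Z^\top H\tilde Z)-q\big)\le0 .
\]
The claim follows because $H\succeq(1-\delta)\E[ee^\top]$ and $e$ is independent of $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Fix $\Omega\in\cS_+$ and $r>0$. Let $\varepsilon\sim N(0,\Omega)$ and $\theta=\tau\,\cI^{-1}c/v$, with the prior $\tau\sim N(0,v/r)$. Then $\Omega^{-1/2}Y=\tau U/\sqrt v+e$ with $e\sim N(0,I)$. The posterior of $\tau$ is therefore normal with variance $v/(\|U\|^2+r)$.

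(a) An interval of given length has the largest normal probability when it is centered at the mean. Also, $s\mapsto\Phi(-x\sqrt s)$ is convex for $x>0$, and $\E\|U\|^2=1$. Hence, under the prior,
\[
\P(|\tilde\tau-\tau|>x)\ge2\,\E\,\Phi\Big(-x\sqrt{(\|U\|^2+r)/v}\Big)\ge2\,\Phi\Big(-x\sqrt{(1+r)/v}\Big).
\]
Integrating over $x$ shows that the Bayes risk is at least $\E\min\{vN^2/(1+r),t\}$. Let $r\downarrow0$ and $v\uparrow R$.

(b) Choose $\Omega_0\in\cS_+$ with $c^\top\cI(\Omega_0)^{-1}c\ge(1-\delta)R$. Take $\Omega=(1-\delta)\Omega_0+\delta\Xi$ and $r=\delta$. Then $v\ge(1-\delta)^2R$, and $\P(\|U\|^2>1+\delta)\to0$ by Lemma~\ref{lem:basic}(a). Bounding the posterior probability of $J$ as before, and using the concavity of $\Phi$ on $[0,\infty)$, we obtain
\[
1-\alpha-o(1)\le\P(\tau\in J)\le2\,\Phi\Big(\tfrac12\sqrt{(1+2\delta)/v}\;\E|J|\Big)-1+o(1).
\]
So the prior average of the expected length is at least $(2z_{\alpha/2}-o(1))\sqrt R$.
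\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
\label{app:clt}

\begin{proof}
It suffices to prove the claims along an arbitrary sequence of members of $\cP$. Put $b=\bu^\top e$ and $Q=\sum_j\phi(b_j)^2$. By \eqref{eqn:doob}, Lemma~\ref{lem:basic}(c) and the normal equations $\tilde Z^\top\hat e=0$,
\begin{equation}
\label{eqn:scores}
\sum_j\xi_jb_j=U^\top e,\qquad \sum_j\xi_j\hat b_j=U^\top\hat e=0 .
\end{equation}
Given $e$, the first sum is a martingale. Lemma~\ref{lem:basic}(d) therefore gives
\begin{equation}
\label{eqn:EQ}
\E Q\le\E\|b\|^2=\E(U^\top e)^2\le1+O(\delta).
\end{equation}

\emph{Step 1: Linearization.} Let $\cA$ be the event, determined by $(e,W)$, that
\[
\|\tilde Z^\top\tilde Z-I\|\le\delta^{12},\quad\|\bu\|\le\delta^6,\quad\|\tilde Z^\top e\|\le\delta^{-1},\quad\|b\|^2\le\delta^{-1},\quad\|\bu\|_F^2\le\delta^{-1}.
\]
By Lemma~\ref{lem:basic}, \eqref{eqn:doob}, \eqref{eqn:EQ} and Markov's inequality, $\P(\cA^c)=O(\delta)$. On $\cA$ we have
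\[
\frac{\GLS-\tau}{\sqrt v}=a^\top(\tilde Z^\top\tilde Z)^{-1}\tilde Z^\top e,\qquad e-\hat e=\tilde Z(\tilde Z^\top\tilde Z)^{-1}\tilde Z^\top e,
\]
and consequently
\begin{equation}
\label{eqn:lin}
\Big|\frac{\GLS-\tau}{\sqrt v}-U^\top e\Big|\le2\delta^{11},\qquad\|\hat e-e\|\le2\delta^{-1},\qquad\|\hat b-b\|\le2\delta^5 .
\end{equation}
Call an index $j$ \emph{large} if $|b_j|>\delta/2$. On $\cA$ there are at most $4\delta^{-3}$ large indices.

\emph{Step 2: Decoupling $y$ from the assignment.} Given $(e,W)$, the law of $y$ is $N(\hat e,\delta^{-4}I)$. On $\cA$, its total variation distance from $N(e,\delta^{-4}I)$ is at most $\delta^2\|\hat e-e\|\le2\delta$. Replacing $y$ by $e+\delta^{-2}g$ thus changes the joint law of $(e,W,y,g_0)$ by $O(\delta)$ in total variation.

For given $\theta$, both $\hat\tau$ and $\hat V$ are functions of $(e,W,y,g_0)$. The replacement therefore changes the probabilities in \eqref{eqn:clt} by $O(\delta)$ and the truncated risk in \eqref{eqn:eff} by $O(t\delta)$. It changes $\E L$ by $O(\delta^{1/2})$, because $0\le L\le\delta^{-1/2}$. We make this replacement for the rest of the proof, leaving all other formulas unchanged. Now $(e,y)$ is independent of $W$.

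\emph{Step 3: $L$ estimates $Q$.} Condition on $(e,W)$ in $\cA$. Let $\chi(x)=\phi(x)^2=\min\{x^2,\delta^2\}$ and $z_j=\delta^{-2}u_j^\top g$. Then $z_j\sim N(0,s_j^2)$, where $s_j=\delta^{-2}\|u_j\|\le\delta^4$ and $\sum_js_j^2\le\delta^{-5}$. We have
\[
Q_y(W)-Q=\sum_j\big\{\chi(b_j+z_j)-\chi(b_j)-s_j^2\big\}.
\]
Since $|\chi'(x)|\le2|x|$ almost everywhere, the Gaussian Poincar\'e inequality bounds the variance of this sum by
\[
4\delta^{-4}\|\bu\|^2\Big(\|b\|^2+\sum_js_j^2\Big)\le8\delta^3 .
\]
Next we bound its mean. Suppose $j$ is not large. Then $\chi(b_j)=b_j^2$, and $\chi(b_j+z_j)=(b_j+z_j)^2$ unless $|z_j|>\delta/2$. In the latter case the two sides differ by at most $4z_j^2\le16z_j^4/\delta^2$. These indices contribute at most $48\delta^{-2}\sum_js_j^4\le48\delta$ in absolute value. Since $\chi$ is $2\delta$-Lipschitz, each large index contributes at most $2\delta s_j+s_j^2\le3\delta^5$, for a total of at most $12\delta^2$. Hence
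\[
\E\big[\,|Q_y(W)-Q|\,1_\cA\big]=O(\delta).
\]
The rounding rule gives $L\le Q+|Q_y(W)-Q|+\delta$ in all cases, and $|L-Q|\le|Q_y(W)-Q|+\delta$ when $Q\le\delta^{-1/2}$. Using \eqref{eqn:EQ}, and the bound $L\le\delta^{-1/2}$ on $\cA^c$, we conclude that
\begin{equation}
\label{eqn:L}
L-Q=O_p(\delta),\qquad \E L\le1+O(\delta^{1/2}).
\end{equation}
Since $v\le R$, this proves the first part of \eqref{eqn:eff}.

\emph{Step 4: The effect of conditioning on $L$.} Let $\cG_j=\sigma(e,y,L,W_1,\dots,W_j)$. Because $(e,y)$ is independent of $W$, we have $h_j=\E[\xi_j\mid\cG_{j-1}]$. Equivalently, $p_j=\pi+\sqrt\nu\,h_j$ is the probability that $W_j=1$ given $\cG_{j-1}$.

The law of $W$ given $\cG_0$ is the design conditioned on the set $\{w:L_y(w)=L\}$. Its relative entropy with respect to the design is minus the logarithm of the design probability of that set. The expectation of this quantity is the entropy of $L$ given $y$, which is at most $\log(1+\delta^{-3/2})$ because $L$ takes at most $1+\delta^{-3/2}$ values. Pinsker's inequality and the chain rule for relative entropy now give
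\begin{equation}
\label{eqn:h}
2\nu\,\E\|h\|^2\le\sum_j\E\operatorname{KL}\big(\operatorname{Bernoulli}(p_j)\,\big\|\,\operatorname{Bernoulli}(\pi)\big)\le\log(1+\delta^{-3/2}).
\end{equation}

Since $b_j$ is $\cG_{j-1}$-measurable,
\[
T=\sum_j\phi(b_j)(\xi_j-h_j)
\]
is a martingale for $(\cG_j)$, with increments at most $\delta/\sqrt\nu$ in absolute value. Its conditional variances sum to $\langle T\rangle=\sum_j\phi(b_j)^2p_j(1-p_j)/\nu$. Because $|p_j(1-p_j)-\nu|\le\sqrt\nu\,|h_j|$ and $|\phi|\le\delta$, the bounds \eqref{eqn:EQ} and \eqref{eqn:h} yield
\begin{equation}
\label{eqn:bracket}
\E|\langle T\rangle-Q|\le\frac{\delta}{\sqrt\nu}\,\E\big[Q^{1/2}\|h\|\big]=O\big(\delta\sqrt{\log(1/\delta)}\big).
\end{equation}

\emph{Step 5: Reduction to $T$.} Let $\psi(x)=x-\phi(x)$. By \eqref{eqn:scores},
\[
U^\top e+\sum_j\phi(\hat b_j)(\xi_j-h_j)=T+\sum_j\xi_j\{\psi(b_j)-\psi(\hat b_j)\}+\sum_jh_j\{\phi(b_j)-\phi(\hat b_j)\}.
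\]
Both $\phi$ and $\psi$ are $1$-Lipschitz, and $\psi$ vanishes on $[-\delta,\delta]$. On $\cA$, only large indices contribute to the first sum on the right. By Cauchy--Schwarz and \eqref{eqn:lin}, that sum is $O(\delta^{-3/2}\delta^5)$. The second sum is at most $2\delta^5\|h\|$ in absolute value. Together with \eqref{eqn:lin} and \eqref{eqn:h}, this shows that
\begin{equation}
\label{eqn:repr}
\frac{\hat\tau-\tau}{\sqrt v}=T+\delta^{1/4}g_0+O_p(\delta^3).
\end{equation}
By \eqref{eqn:EQ} and \eqref{eqn:bracket}, $\E T^2=\E\langle T\rangle\le1+o(1)$. The function $\min\{x^2,t\}$ is bounded and Lipschitz, and $v\le R$, so the second part of \eqref{eqn:eff} follows.

\emph{Step 6: Normality.} The variable $S=(L+\delta^{1/2})^{1/2}$ is $\cG_0$-measurable and at least $\delta^{1/4}$. Represent $g_0$ as a sum of $m=\lceil1/\delta\rceil$ independent $N(0,1/m)$ variables, revealed after the treatments. Then $(T+\delta^{1/4}g_0)/S$ is a sum of martingale differences. By \eqref{eqn:L} and \eqref{eqn:bracket}, their conditional variances sum to
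\[
\frac{\langle T\rangle+\delta^{1/2}}{L+\delta^{1/2}}=1+O_p\big(\sqrt{\delta\log(1/\delta)}\big).
\]
Their conditional fourth moments sum to at most $\nu^{-1}\delta^{3/2}\langle T\rangle/S^2+3/m=o_p(1)$. Hence $(T+\delta^{1/4}g_0)/S\wto N(0,1)$. Since $\hat V=vS^2$, dividing \eqref{eqn:repr} by $S$ gives $(\hat\tau-\tau)/\hat V^{1/2}\wto N(0,1)$. The distribution functions converge uniformly because $\Phi$ is continuous.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:free}}

\begin{proof}
Since $X_i$ does not depend on $W_i$,
\begin{equation}
\label{eqn:product}
D(W\circ X^{(k)})=\diag(W)\,DX^{(k)}+\sqrt\nu\,\diag(X^{(k)}).
\end{equation}
Also $DW=\sqrt\nu I$, and static columns have derivative zero. Thus $\E\|D(Z\theta)\|^2\le C\sum_l\theta_l^2$, where $l$ runs over the non-static columns and $C$ does not depend on $n$. Let $R_l$ be the bound \eqref{eqn:R} for the functional $\theta_l$, so that $\theta_l^2\le R_l\,\iota(\theta)$. Uniform consistency and Theorem~\ref{thm:lower}(a) with $t=1$ force $R_l\to0$. Take $\Xi=\sigma^2I$ and $\lambda=C\sigma^{-2}\sum_lR_l$.
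\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

\begin{proof}
Here $\xi_j=\pm1$. Both examples have one bounded feature with $\E X_i=0$ and with $n^{-1}\sum_i\E X_i^2$ bounded away from zero. Hence Assumption~\ref{asm:center} holds, the eigenvalues of $\E[Z^\top Z]$ have order $n$, and $R=O(1/n)$.

(a) Let $n$ be even, let $\rho=\prod_j\xi_j$, and put $X_i=\rho\xi_i+\xi_{i+1}/n$, with indices modulo $n$. This does not depend on $W_i$, because $\rho\xi_i=\prod_{j\ne i}\xi_j$. The sample mean tends to $0$ and the sample variance tends to $1$. With probability tending to one, $\xi_{i+1}$ takes both values within each treatment group, so $Z$ has full rank.

Compare the mean vectors $0$ and $\xi+X$. Their GATEs are $0$ and $4+2/n$. On the event $\rho=-1$, which has probability $1/2$, the two vectors are at distance $n^{-1/2}$. The two laws of the data are therefore at total variation distance at most $1/2+o(1)$, and no estimator is consistent under both.

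(b) Put $X_i=W_1\xi_{i+1}$ for $1<i<n$, and $X_1=X_n=0$. Then $\|DX\|_F^2=O(n)$, so \eqref{eqn:product} gives \eqref{eqn:sens} with $\lambda=O(1)$. The mean vectors $0$ and $X$ have GATEs $0$ and $1-2/n$, yet they coincide whenever $W_1=0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:lim}}

\begin{proof}
Assumption~\ref{asm:center} holds because $\E[Z]\theta=\mu\one$. Let $\kappa=(1-2\pi)/\sqrt\nu$, so that $\tau=(\gamma+\eta+\kappa\zeta)/\sqrt\nu$. Let $\Delta=\sum_id_i^{-1/2}$. Splitting $P$ into its rows shows that $\|P\|_*\le\Delta\le n$.

(a) The constant, linear and quadratic parts of \eqref{eqn:lim} have zero cross moments, so they contribute additively to $\theta^\top\cI(\Omega)\theta$ for every $\Omega$. By \eqref{eqn:energy},
\[
n\sigma^2\iota(\theta)\ge\|\gamma I+\eta P\|_*^2,
\]
with equality when $\mu=\zeta=0$. This gives the exact formula for $R$ when $\zeta$ is absent or $\kappa=0$. Since $\tr P=0$, we have $\|\gamma I+\eta P\|_*\ge n|\gamma|$. The triangle inequality then gives $\|\gamma I+\eta P\|_*\ge|\eta|\,\|P\|_*/2$.

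For the quadratic part, let $F=\xi\circ P\xi$ and $H_i=\sqrt{d_i}\,F_i$. For $x\in\R^n$ we have $\E(x^\top H)^2\le2\sum_{i,j}x_i^2d_iP_{ij}^2=2\|x\|^2$. Also $\E[H^\top F]=\Delta$. By Cauchy--Schwarz,
\[
\Delta^2\le\E[H^\top\Omega H]\;\E[F^\top\Omega^{-1}F]\le2n\sigma^2\,\E[F^\top\Omega^{-1}F]
\]
for every $\Omega\in\cS_+$. Altogether,
\begin{equation}
\label{eqn:iota}
n\sigma^2\iota(\theta)\ge\max\big\{n^2\gamma^2,\ \eta^2\|P\|_*^2/4,\ \zeta^2\Delta^2/2\big\}.
\end{equation}
Hence $R\le Cn\sigma^2/\|P\|_*^2$. Taking only $\eta$ nonzero gives $R\ge n\sigma^2/(\nu\|P\|_*^2)$.

(b), (c) By Theorem~\ref{thm:lower}(a), uniform consistency requires $R\to0$, that is, $\|P\|_*/\sqrt n\to\infty$. For the converse let $\Lambda=\diag(PP^\top\one)$. Then $\tr\Lambda=\|P^\top\one\|^2$, and $PP^\top\preceq\Lambda$ by diagonal dominance. Take
\[
\Xi=\frac{n\sigma^2}{3}\left(\frac In+\frac{PP^\top}{\|P\|_F^2}+\frac{\Lambda}{\tr\Lambda}\right)\in\cS_+ .
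\]
We have $D(Z\theta)=\gamma I+\eta P+\zeta\diag(P\xi)+\zeta\diag(\xi)P$. The entries of $\xi$ and $P\xi$ are at most $\nu^{-1/2}$ in absolute value, so $\diag(\xi)PP^\top\diag(\xi)\preceq\Lambda/\nu$. Using also $\|P\|_F^2\le n$, we obtain
\[
n\sigma^2\|\Xi^{-1/2}D(Z\theta)\|^2\le C\big\{n(\gamma^2+\eta^2+\zeta^2)+\zeta^2\|P^\top\one\|^2\big\}.
\]
Comparison with \eqref{eqn:iota} gives \eqref{eqn:sens} with
\[
\lambda=C\left(\frac{n}{\|P\|_*^2}+\frac{\|P^\top\one\|^2}{\Delta^2}\right),
\]
where the second term is absent for a common slope. Under the stated conditions $\lambda\to0$, so Theorem~\ref{thm:clt} applies. Since $R\to0$, it shows in particular that $\hat\tau$ is uniformly consistent.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iid}}

\begin{proof}
(a) Let $M=n^{-1}\sum_i\E[(1,X_i^\top)^\top(1,X_i^\top)]$. Parametrize the model by the coefficients of the two treatment groups, which does not change $R$. Then $\E[Z^\top Z]$ is block diagonal with blocks $n(1-\pi)M$ and $n\pi M$. By \eqref{eqn:moments} and uniform integrability, $M$ converges to a positive definite matrix $M_\infty$ satisfying
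\[
(1,\omega^\top)M_\infty^{-1}(1,\omega^\top)^\top=1+(\omega-\mu_X)^\top\Sigma_X^{-1}(\omega-\mu_X).
\]
Substituting into $R=\sigma^2c^\top\E[Z^\top Z]^{-1}c$ gives $nR/V\to1$.

(b) By the proof of (a), $\iota(\theta)$ is at least a constant multiple of $n\|\theta\|^2$. The fourth moment bound gives $\E\max_i\|X_i\|^2=O(\sqrt n)$, so the first claim follows from \eqref{eqn:product}. Now let $X^{(k)}=BW$, where $B$ has nonnegative entries. Its covariance matrix $\nu BB^\top$ has nonnegative, uniformly bounded entries. Therefore
\[
\|DX^{(k)}\|^4\le\|\nu BB^\top\|_F^2\le C\,\one^\top(\nu BB^\top)\one=Cn^2\var(\bar X^{(k)})=o(n^2).
\]

(c) Here $\Omega=\sigma^2I$ and $v=R$. Condition on an assignment with $\|\bu\|\le\delta^6$ and $\|\bu\|_F^2\le\delta^{-1}$. The coordinates of $e$ are independent and standardized, with bounded fourth moments. Hence $\E\|b\|^2=\|\bu\|_F^2$, and
\[
\var\|b\|^2\le C\|\bu\bu^\top\|_F^2\le C\delta^{11},\qquad \P\big(\max_j|b_j|>\delta\big)\le C\delta^{-4}\sum_j\|u_j\|^4\le C\delta^7 .
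\]
With \eqref{eqn:L}, this gives $\hat V/R-\|\bu\|_F^2\pto0$.

It remains to show that $\|\bu\|_F^2\pto1$. This statement involves only $W$, so we may take the errors to be Gaussian. The law of $\hat V$ does not depend on $\theta$. Applying Theorem~\ref{thm:lower}(b) to the interval $\hat\tau\pm z_{\alpha/2}\hat V^{1/2}$ gives $\E(\hat V/R)^{1/2}\ge1-o(1)$, while \eqref{eqn:eff} gives $\E(\hat V/R)\le1+o(1)$. Thus $(\hat V/R)^{1/2}\to1$ in mean square, and so $\|\bu\|_F^2\pto1$. The claims now follow from (a) and \eqref{eqn:clt}.
\end{proof}

\section{Proofs for Section~\ref{sec:het}}

\subsection{Proof of Theorem~\ref{thm:het}}

\begin{proof}
The constraint in Model~\ref{model:het} is $\|\varepsilon\|^2+\nu\|\Gamma\|_F^2\le n\sigma^2$.

For the upper bound, put $b=K^\top\varepsilon$ and $B=\sqrt\nu K^\top\Gamma$, so that $\tr B=n\sqrt\nu\,\tau$. With $\kappa=(1-2\pi)/\sqrt\nu$ we have $\xi_j^2=1+\kappa\xi_j$, and hence
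\[
\xi^\top K^\top Y-n\sqrt\nu\,\tau=\sum_j(b_j+\kappa B_{jj})\xi_j+\sum_{j\ne l}B_{jl}\xi_j\xi_l .
\]
The right side has mean zero. Since $\kappa^2=1/\nu-4$, its variance is at most
\[
(1+\kappa^2)\sum_j(b_j^2+B_{jj}^2)+2\sum_{j\ne l}B_{jl}^2\le\frac{\|b\|^2+\|B\|_F^2}{\nu}\le\frac{\vartheta^2n\sigma^2}{\nu}.
\]
Dividing by $n^2\nu$ gives the upper bound.

For the lower bound, take a maximizer $\Gamma$ in \eqref{eqn:theta}, scaled so that $\nu\|\Gamma\|_*^2=n\sigma^2/144$. The matrices $\pm\Gamma$ have GATEs $\pm\tau_0$, where $\tau_0^2=\sigma^2\vartheta^2/(144\nu n)$. Under both signs draw
\[
\varepsilon\sim N(0,\Omega),\qquad\Omega=\frac{n\sigma^2}{9}\,\frac{(\Gamma\Gamma^\top)^{1/2}}{\|\Gamma\|_*}.
\]
The difference in means, $2\sqrt\nu\,\Gamma\xi$, lies in the range of $\Omega$. Writing $\Omega^+$ for the pseudoinverse, the relative entropy between the two laws of $(W,Y)$ is
\[
2\nu\tr(\Gamma^\top\Omega^{+}\Gamma)=\frac{18\nu\|\Gamma\|_*^2}{n\sigma^2}=\frac18 .
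\]
By Pinsker's inequality, their total variation distance is at most $1/4$.

By Markov's inequality, the event $\|\varepsilon\|^2\le143\,n\sigma^2/144$ fails with probability less than $1/8$. Conditioning on it gives two priors supported on the model, because $\|\Gamma\|_F\le\|\Gamma\|_*$. The resulting laws of the data are at total variation distance at most $1/2$. Since $(x-\tau_0)^2+(x+\tau_0)^2\ge2\tau_0^2$ for all $x$, the average of the two Bayes risks of any estimator is at least $\tau_0^2/2$.
\end{proof}

\end{document}
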